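\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem,fullpage,thmtools,thm-restate}
\usepackage[colorlinks=true,hypertexnames=false]{hyperref}

\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\setlist{itemsep=0mm,topsep=1mm}
\DeclareMathOperator{\hop}{hop}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Hop-Diameter versus Treewidth in Tree Shortcuttings:\\ The Whole Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le, Milenkovi\'c, Solomon and Than determined, up to a constant factor, the treewidth needed to shortcut $n$-vertex trees to hop-diameter $k=O(\log\log n)$. For larger $k$ they proved the lower bound $\Omega((\log\log n)^2/k)$. We determine the tradeoff for all values of the parameters.
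\begin{itemize}
\item \textbf{Matching upper and lower bounds.} We find the largest value of $\log n$ that allows hop-diameter $k$ and treewidth $t$, up to a factor polynomial in $\min(k,t)$. The answer is symmetric in $k$ and $t$. It gives the optimal treewidth for every $k$, and the optimal hop-diameter for every $t$, up to absolute constants. For $\log\log n<k\le\log n$ the optimal treewidth is $\Theta(\log\log n/\log(2k/\log\log n))$. The optimal product $k\cdot t$ is $(1+o(1))(\log_2\log_2 n)^2$.
\item \textbf{An application to induced paths.} The lower bound needs only an excluded clique minor. For each fixed $r\ge4$ we obtain the exact order of the induced path that an $n$-vertex path forces in a $K_r$-minor-free graph. For planar graphs we improve the bound $\Omega(\sqrt{\log n})$ to the optimal $\Omega(\log n/\log\log n)$.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{shortcutting} of a tree $T$ is a graph on $V(T)$ in which each edge is as long as the tree path between its ends. It has \emph{hop-diameter} at most $k$ if every distance in $T$ is realized by a path with at most $k$ edges. The number of edges needed for a given $k$ has long been understood, and is governed by inverse Ackermann functions \cite{Yao82,Cha87,AS87,BTS94}. We study how small the \emph{treewidth} can be. Throughout, logarithms are binary and $L=\log\log n$.

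\paragraph{Low-treewidth shortcutting.} Filtser and Le \cite{FL22} constructed shortcuttings with hop-diameter $k=O(L)$ and treewidth $t=O(L)$. They used them to embed planar metrics into graphs whose treewidth is proportional to $k\cdot t$. Le, Milenkovi\'c, Solomon and Than \cite{LMST26} proved that $k\cdot t=\Omega(L^2)$ is necessary, even for a path. More precisely, for $k\le\frac{2}{\ln(2e)}\ln\log n$ they showed that the optimal treewidth is $\Theta(k\log^{2/k}n)$ when $k$ is even and $\Theta(k(\log n/L)^{2/(k-1)})$ when $k$ is odd. For larger $k$ they showed $t=\Omega(L^2/k)$. This last bound is trivial once $k\ge L^2$, so it says little about the shortcuttings that are closest to trees, those of very small treewidth. The general question they raised thus remained open.

\begin{question}[\cite{LMST26}]\label{q:main}
How do the hop-diameter and the treewidth of tree shortcuttings trade off, over the whole range of both parameters?
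\end{question}

\paragraph{Long induced paths.} A related line of work asks how long an induced path must be present in a sparse graph that has an $n$-vertex path. For planar graphs, Esperet, Lemoine and Maffray \cite{ELM17} proved a lower bound of $\Omega(\sqrt{\log n})$ and an upper bound of $O(\log n/L)$. For treewidth $t$, Hilaire and Raymond \cite{HR23} proved a lower bound of $\frac14(\log n)^{1/(t+1)}$, while the constructions of \cite{ELM17} have exponent $2/t$ for even $t$. For $K_r$-minor-free graphs, Duron, Esperet and Raymond \cite{DER24a,DER24b} obtained $(\log n)^{\Omega(1/(r\log^2r))}$. We know of no later improvement to these bounds.

\subsection{Our contribution}

Let $N(k,t)$ be the largest $n$ such that every tree with at most $n$ vertices has a shortcutting with hop-diameter at most $k$ and treewidth at most $t$. Let $N^*(k,t)$ be the largest $n$ such that the $n$-vertex path has a $K_{t+2}$-minor-free shortcutting with hop-diameter at most $k$. Then $N\le N^*$. For $k,t\ge2$, write $\mu=\min(k,t)$ and $M=\max(k,t)$, and define
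\[
Z(k,t)=\max_{\substack{a+b\le k\\ c+d\le t}}\min\left\{\binom{a+c}{a},\binom{b+d}{b}\right\},
\qquad
\Phi(k,t)=\begin{cases}Z(k,t)&\text{if $\mu$ is even,}\\ Z(k,t)\log M&\text{if $\mu$ is odd.}\end{cases}
\]
The maximum is over nonnegative integers. For even $k$ and $t$, the value $\Phi(k,t)$ is within a factor $O(\sqrt\mu)$ of $\binom{k/2+t/2}{k/2}$. Unless we say otherwise, all hidden constants are absolute.

\paragraph{Treewidth.} Our main result is a lower bound for paths, together with a matching construction for all trees.

\begin{restatable}{theorem}{LB}\label{thm:LB}
For all $k,t\ge2$, we have $\log N^*(k,t)=O(\mu^3\cdot\Phi(k,t))$.
\end{restatable}

\begin{restatable}{theorem}{UB}\label{thm:UB}
For all $k,t\ge2$, we have $\log N(k,t)=\Omega(\mu^{-3}\cdot\Phi(k,t))$.
\end{restatable}

Since $\Phi$ is at least exponential in $\mu$, the factors $\mu^{\pm3}$ hardly matter when we solve for $k$ or $t$. This answers Question~\ref{q:main} as follows. For $n\ge16$ and an integer $x\ge2$, let
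\[
f(n,x)=\begin{cases}
x\,(\log n)^{2/x}&\text{if $x\le L$ is even,}\\
x\,(\log n/L)^{2/(x-1)}&\text{if $x\le L$ is odd,}\\
1+L/\log(2x/L)&\text{if }x>L.
\end{cases}
\]

\begin{corollary}\label{cor:range}
For every $k\ge2$, the optimal treewidth of shortcuttings of $n$-vertex trees with hop-diameter $k$ is $\Theta(f(n,k))$. For every $t\ge2$, the optimal hop-diameter with treewidth $t$ is $\Theta(f(n,t))$. The lower bounds hold for the path, even if treewidth $t$ is relaxed to $K_{t+2}$-minor-freeness.
\end{corollary}

For $k=O(L)$, the first statement is the result of \cite{LMST26}. For $k=L^2$, the optimal treewidth is $\Theta(L/\log L)$, where their bound is $\Omega(1)$. For $t=4$, the optimal hop-diameter is $\Theta(\sqrt{\log n})$, where their bound is $\Omega(L^2)$. We also obtain leading constants, including in the range where the order of magnitude was known.

\begin{corollary}\label{cor:sharp}
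The optimal value of $k\cdot t$ is $L^2\pm O(L\log L)$. Moreover, if one of the parameters $k,t$ equals $x$ and $x\to\infty$, then the optimal value of the other is
\begin{itemize}
\item $(1+o(1))\,f(n,x)/e$ if $x$ is even and $x=o(L)$;
\item $(1+o(1))\,f(n,x)/(2e)$ if $x$ is odd and $x^2\log x=o(L)$.
\end{itemize}
\end{corollary}

We do not remove the factor $\mu^{O(1)}$ between the two theorems. Nor do we determine the leading constants when $\mu$ is bounded.

The proof in \cite{LMST26} cuts the path into equal blocks and inducts on $k$. We instead build one search tree over the path, with pivots adapted to the shortcutting. Each node splits both the hops and the width between its two sides. A lexicographic potential bounds the number of turns in each direction by a binomial coefficient, and a random walk then bounds the number of leaves. The construction runs the same potential forwards.

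Several ingredients have precedents. Binomial counters of this kind appear in the work of Bentley and Saxe \cite{BS80} and of Griewank \cite{Gri92}. Maintaining a clique minor around a shrinking connected set is a device of Andreae \cite{And86} and of Alon, Seymour and Thomas \cite{AST90}. Recursing on subtrees with two boundary vertices follows \cite{FL22,LMST26}, and Observation~\ref{obs:cut} extends the two-hop argument of \cite{LMST26}.

\paragraph{Induced paths.} Theorem~\ref{thm:LB} closes the three gaps described above.

\begin{restatable}{theorem}{IND}\label{thm:ind}
Let $t\ge2$. Every $K_{t+2}$-minor-free graph with a path on $n\ge16$ vertices has an induced path with $\Omega(f(n,t))$ edges. For every fixed $t$ this is tight up to a constant factor, already for graphs of treewidth $t$. In particular, every planar graph with an $n$-vertex path has an induced path with $\Omega(\log n/\log\log n)$ edges.
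\end{restatable}

\section{Preliminaries}

\paragraph{Treewidth and minors.} A tree decomposition of $H$ is a tree of vertex sets, called bags. Each edge of $H$ must lie in some bag, and the bags containing any given vertex must form a nonempty subtree. Its width is the largest bag size minus one, and the treewidth of $H$ is the least possible width. Two disjoint vertex sets are \emph{adjacent} if some edge joins them. A $K_r$ minor is a family of $r$ disjoint, connected, pairwise adjacent sets. A graph of treewidth $t$ has no $K_{t+2}$ minor.

\paragraph{Geodesic paths.} A path in a shortcutting of $T$ is \emph{geodesic} if its vertices appear in order along a path of $T$. These are exactly the paths that realize tree distances, so positive edge weights play no role. Every shortcutting contains the edges of $T$. For the path $[n]=\{1,\dots,n\}$, the geodesic paths are the monotone ones. In this case $\hop(A,A')$ denotes the least number of edges on an increasing path from $A$ to $A'$.

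\paragraph{Binomial coefficients.} We write $W(k,t)=\binom{k+t}{k}$. We will use that
\begin{equation}\label{eq:scale}
\binom{x+s}{s}\ge\Big(\frac{x}{x'}\Big)^s\binom{x'+s}{s}\qquad\text{for }1\le x\le x'.
\end{equation}

\section{Low treewidth shortcuttings}

We prove Theorem~\ref{thm:UB} in Section~\ref{sec:ub}, Theorem~\ref{thm:LB} in Section~\ref{sec:lb}, and the corollaries in Section~\ref{sec:cor}. We begin with two estimates. In both, $Z=Z(k,t)$, $W=W(k,t)$ and $s=\floor{\mu/2}$.

\begin{claim}\label{clm:basic}
The following hold for all $k,t\ge2$.
\begin{enumerate}[label=(\alph*)]
\item If $a+b\le k$ and $c+d\le t$, then $\binom{a+c}{a}\binom{b+d}{b}\le W$. Hence $Z\le\sqrt W$.
\item $\binom{s+\floor{M/2}}{s}\le Z\le\binom{s+M}{s}$.
\item If $\mu$ is even, then $W\le2(\mu+1)\binom{s+\floor{M/2}}{s}^2$. Hence $\sqrt W=O(\sqrt\mu\,Z)$.
\item Increasing the larger parameter by at most $M/\mu+3$ multiplies $Z$ and $W$ by at most $e^8$.
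\end{enumerate}
\end{claim}
\begin{proof}
Part (a) follows from Vandermonde's identity. For the lower bound in (b), split both parameters evenly. For the upper bound, note that one of the two parts of $\mu$ is at most $s$.

For (c), put $y=\floor{M/2}$. By the log-concavity of binomial coefficients,
\[
W\le2\binom{2s+2y}{2s}=2\sum_{i=0}^{2s}\binom{s+y}{i}\binom{s+y}{2s-i}\le2(2s+1)\binom{s+y}{s}^2.
\]

For (d), assume $k\le t$ by symmetry. If $c+d=y+1$, then decreasing the larger of $c,d$ by one divides its binomial coefficient by at most $1+2k/(y+1)$. So $Z(k,y+1)\le(1+2k/(y+1))Z(k,y)$, and the same inequality holds for $W$. The total factor is at most $\exp((2k/t)(t/k+3))\le e^8$.
\end{proof}

\begin{claim}\label{clm:odd}
Let $\mu=2s+1$ and $M\ge\mu^{4\mu}$. Put $E=\binom{M+s}{s}$ and $y=\floor{M/(2\mu)}$. Then $\binom{y+s+1}{s+1}\ge\sqrt M\,E$, and $\binom{x+s}{s}\ge E/2$ for all $x\ge(1-1/\mu)M$. In particular, $E/2\le Z\le E$.
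\end{claim}
\begin{proof}
We have $\binom{y+s+1}{s+1}\ge(M/2\mu)^{s+1}/(s+1)!$ and $E\le(2M)^s/s!$. The ratio is at least $M/((2\mu)^{s+1}2^s(s+1))\ge M/\mu^{2\mu}\ge\sqrt M$. The second bound follows from \eqref{eq:scale}, since $(1-1/\mu)^s\ge1/2$. For the last statement, take $x=M-y$ and use Claim~\ref{clm:basic}(b).
\end{proof}

\subsection{Upper bound}\label{sec:ub}

\UB*

\subsubsection{Demands and ranks}

A \emph{demand} is a pair $(x,q)$ consisting of a vertex $x$ and a positive integer \emph{budget} $q$. It asks that $x$ be reachable within $q$ hops. A set $P$ of demands \emph{fits} $(a,c)$ if $|P|\le c$ and all its budgets are at most $a$.

Let $m(P)$ be the vector of length $a$ whose $i$th entry counts the demands of budget $i$; larger budgets are ignored. Call a vector of $a$ nonnegative integers \emph{valid} if its sum is at most $c$. There are $\binom{a+c}{a}$ valid vectors. The \emph{rank} $\rho_{a,c}(P)$ is the number of valid vectors that are lexicographically smaller than $m(P)$.

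In the next two lemmas, $1\le a\le b$ and $c\ge d\ge1$, and we write
\[
X=\binom{a+c}{a},\qquad Y=\binom{b+d}{b},\qquad\sigma=2\min(b,d).
\]

\begin{lemma}\label{lem:rank}
Ranks have the following properties. Parts (i) and (ii) also hold with $(b,d,Y)$ in place of $(a,c,X)$.
\begin{enumerate}[label=(\roman*)]
\item If $\rho_{a,c}(P)+1<X$, then there is an $i\in[a]$ with the following property. Deleting the demands of budget greater than $i$ and adding one of budget $i$ gives a set that fits $(a,c)$ and has rank at most $\rho_{a,c}(P)+1$.
\item $\rho_{a,c}(P\cup Q)\le\rho_{a,c}(P)+\rho_{a,c}(Q)$. A single demand of budget $a$ has rank $1$.
\item If $Q$ fits $(b,d)$, then $\rho_{a,c}(Q)/X\le\sigma\rho_{b,d}(Q)/Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $m=m(P)$. By assumption there is a least valid vector $m'>m$, and at most $\rho_{a,c}(P)+1$ valid vectors precede it. If $m$ and $m'$ first differ in coordinate $i$, then minimality forces $m'=(m_1,\dots,m_{i-1},m_i+1,0,\dots,0)$.

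(ii) List the budgets of $P$ that are at most $a$ as $q_1\le q_2\le\cdots$. Classify the smaller valid vectors by their first coordinate that differs from $m(P)$, and by their value there. This gives
\begin{equation}\label{eq:rank}
\rho_{a,c}(P)=\sum_{j\le c+1}\binom{a-q_j+c-j+1}{a-q_j}.
\end{equation}
The contribution of a demand does not increase with its position $j$, and merging two lists does not decrease any position. The second statement is immediate from \eqref{eq:rank}.

(iii) Let $q$ be the least budget in $Q$ and let $r\le d$ be its multiplicity. We may assume that $q$ exists and $q\le a$, since otherwise the left side is zero. A valid vector below $m(Q)$ vanishes before coordinate $q$ and is at most $r$ in that coordinate. Hence $\rho_{a,c}(Q)\le2r\binom{a-q+c}{c}$.

Put $u=b-q$. The sum $\sum_{j=1}^d\binom{u+d-j+1}{u}$ is at least its first term $\binom{u+d}{d}$. It also equals $\binom{u+d+1}{d}-1$, which is at least $\frac db\binom{u+d}{d}$. Its terms are nonincreasing, so the first $r$ of them carry at least an $r/d$ fraction of the sum. By \eqref{eq:rank}, we get $\rho_{b,d}(Q)\ge\frac{2r}{\sigma}\binom{b-q+d}{d}$. Finally, since $a\le b$ and $c\ge d$,
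\[
\frac1X\binom{a-q+c}{c}=\prod_{i=0}^{q-1}\frac{a-i}{a-i+c}\le\prod_{i=0}^{q-1}\frac{b-i}{b-i+d}=\frac1Y\binom{b-q+d}{d}.\qedhere
\]
\end{proof}

\subsubsection{The construction}

Root the tree $T$. A \emph{hole} of a connected set $C$ is a vertex outside $C$ whose parent is in $C$. We call $C$ a \emph{cluster} if it has at most one hole. Its \emph{top} is the parent of its highest vertex, if that parent exists. A vertex outside $C$ is \emph{below} $C$ if it lies in the subtree rooted at the hole, and is \emph{above} $C$ otherwise. Tree paths from $C$ to vertices below it pass through the hole, and those to vertices above it pass through the top.

The following is a variant of \cite[Lemma 1]{FL22}.

\begin{lemma}\label{lem:sep}
For every cluster $C$ and every integer $B\ge2$ there is a nonempty set $S\subseteq C$ with $|S|\le2B$, closed under lowest common ancestors, such that each component of $C\setminus S$ is a cluster with at most $|C|/B$ vertices.
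\end{lemma}
\begin{proof}
Repeatedly pick a lowest vertex whose remaining subtree in $C$ has more than $|C|/B$ vertices, and remove that subtree. This picks at least one vertex and fewer than $B$. Add the parent of the hole, if there is one, and close the set under lowest common ancestors. The closure at most doubles its size. Every hole of a component of $C\setminus S$ lies in $S$. If a component had two holes, it would contain their lowest common ancestor, which is in $S$.
\end{proof}

\begin{lemma}\label{lem:build}
Let $B\ge2$ and $h\ge0$ be integers. Every tree with fewer than $B^h$ vertices has a shortcutting with hop-diameter at most $a+b$ and
\begin{enumerate}[label=(\Alph*)]
\item treewidth at most $c+d$, provided that $h\,(2B/X+\sigma/Y)<1$;
\item treewidth at most $c+d+2B$, provided that $a<b$ and $h\,(1/X+2B\sigma/Y)<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We give a recursive procedure. Its input is a cluster $C$, a set $P$ of demands above $C$ that fits $(a,c)$, and a set $Q$ of demands below $C$ that fits $(b,d)$. It adds edges so that:
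\begin{itemize}
\item any two vertices of $C$ are joined by a geodesic path with at most $a+b$ edges;
\item for every $(x,q)\in P\cup Q$, every vertex of $C$ reaches $x$ by a geodesic path with at most $q$ edges.
\end{itemize}
Initially $C=V(T)$ and there are no demands.

\paragraph{One call.} Choose a nonempty set $R\subseteq C$ of \emph{pivots} such that all components of $C\setminus R$ are clusters. We require $|R|=1$ unless $a<b$; the choice is specified below. Join the pivots to each other and to all demand vertices. Then treat each component $C'$ of $C\setminus R$ as follows.

Give $C'$ the demands $P\cup Q$, together with $(x,b)$ for every pivot $x$ other than the top and the hole of $C'$. Let $P'$ consist of the demands above $C'$, and $Q'$ of those below. If the top of $C'$ is a pivot, apply Lemma~\ref{lem:rank}(i) to $P'$ with parameters $(a,c)$, using the top as the vertex of the new demand. If the hole of $C'$ is a pivot, do the same to $Q'$ with parameters $(b,d)$, using the hole. Recurse on $(C',P',Q')$.

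If the top of $C'$ is not a pivot, then $C'$ contains the highest vertex of $C$, and so $P'=P$. If no hole of $C'$ is a pivot, then $Q'$ is $Q$ or is empty. Thus in every case the new sets fit.

\paragraph{Hop-diameter.} Suppose a demand $(x,q)$ is deleted in favour of a new demand $(z,i)$. Then $i<q$, the pivot $z$ lies on the tree path from $C'$ to $x$, and $zx$ is an edge. So $(x,q)$ is still met. It follows that every vertex of $C'$ meets the demands in $P\cup Q$ and reaches every pivot within $b$ hops. It also reaches the top of $C'$ within $a$ hops, if the top is a pivot. The pivots reach each other and all demand vertices in one hop.

Let $u$ and $w$ lie in different components. One of the two components, say that of $w$, does not contain their lowest common ancestor. Its top $z$ is then a pivot on the tree path from $u$ to $w$. Going through $z$ takes at most $b+a$ hops.

\paragraph{Treewidth.} Give each call the bag consisting of its pivots and its demand vertices. The demand vertices of a call lie in the bag of its parent call. So the recursion tree is a tree decomposition, and each bag has at most $c+d+|R|$ vertices.

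\paragraph{The potential.} It remains to choose the pivots so that Lemma~\ref{lem:rank}(i) always applies. Let
\[
\Psi=\rho_{a,c}(P)/X+\sigma\rho_{b,d}(Q)/Y,
\]
which is initially zero. When we pass to $C'$, the set $P$ stays above. The set $Q$ either stays below or moves above as a whole. By Lemma~\ref{lem:rank}(ii) and (iii), the move does not increase $\Psi$.

Demands $(x,b)$ are created only when $|R|>1$, and then $b>a$. So those above $C'$ do not affect $\rho_{a,c}$. There are at most $|R|-1$ of them below $C'$, and each adds at most one to $\rho_{b,d}$. Altogether, $\Psi$ grows by at most $1/X$ if the top is a pivot, plus $|R|\sigma/Y$ if the hole is a pivot. As long as these increments sum to less than $1$ along each branch, the hypothesis of Lemma~\ref{lem:rank}(i) holds whenever it is needed.

\paragraph{Choosing the pivots.} We work in rounds. A round starts with a cluster $C$, takes $S$ from Lemma~\ref{lem:sep}, and ends at the components of $C\setminus S$. Each branch has at most $h$ rounds.

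For (B), a round is a single call with $R=S$. It increases $\Psi$ by at most $1/X+2B\sigma/Y$.

For (A), each call has one pivot, namely the highest vertex of $S$ in the current cluster. This vertex is unique because $S$ is closed under lowest common ancestors. The components that hang from the pivot are clusters. The component containing its parent, if any, avoids $S$. It is therefore a component of $C\setminus S$, and the round ends there. So along a branch of one round, the top is a pivot at most $2B$ times and the hole is a pivot at most once. The round increases $\Psi$ by at most $2B/X+\sigma/Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
Take $a,b,c,d$ attaining $Z=Z(k,t)$. They are all positive, since $Z\ge2$. By symmetry, assume $a\le b$. If $c<d$, replace $d$ by $c$; we still have $X,Y\ge Z$. Note that $\sigma\le2\mu$. Lemma~\ref{lem:build}(A) applies with $B=2$ and $h=\ceil{Z/(4\mu)}-1$. Together with $N\ge2$, it gives $\log N=\Omega(Z/\mu)$. This proves the theorem if $\mu$ is even, and also if $\log M<4\mu\log\mu$.

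Now let $\mu=2s+1$ and $M\ge\mu^{4\mu}$. Take $E$ and $y$ from Claim~\ref{clm:odd}, and put $B=\floor{\sqrt M}$.
\begin{itemize}
\item If $t=\mu$, use (A) with $(a,b,c,d)=(y,\,k-y,\,s+1,\,s)$. Then $X\ge BE$ and $Y\ge E/2$.
\item If $k=\mu$, use (B) with $(a,b,c,d)=(s,\,s+1,\,t-y-2B,\,y)$. Here $c\ge(1-1/\mu)M$, so $X\ge E/2$ and $Y\ge BE$.
\end{itemize}
In both cases the coefficient of $h$ is at most $(2+4\mu)/E$. We may therefore take $h=\Omega(E/\mu)$, which gives $\log N=\Omega(Z\log M/\mu)$.
\end{proof}

\subsection{Lower bound}\label{sec:lb}

\LB*

Fix a $K_{t+2}$-minor-free shortcutting $H$ of the path $[n]$ with hop-diameter at most $k$. Every interval is connected in $H$. For an interval $I$ and a vertex $v\in I$, write $I_{<v}$ for the part of $I$ before $v$, and define $I_{\le v}$, $I_{>v}$ and $I_{\ge v}$ likewise. Let
\[
a(I,v)=\max_{u\in I_{<v}}\hop(u,I_{\ge v}),\qquad b(I,v)=\max_{w\in I_{>v}}\hop(I_{\le v},w),
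\]
where an empty maximum is zero.

\begin{observation}\label{obs:cut}
Every $v\in I$ satisfies $a(I,v)+b(I,v)\le k+1$. Moreover, for all integers $\alpha,\beta\ge0$ with $\alpha+\beta=k$, some $v\in I$ has $a(I,v)\le\alpha$ and $b(I,v)\le\beta$.
\end{observation}
\begin{proof}
Suppose $v+1\in I$. Take $u\le v$ attaining $a(I,v+1)$ and $w>v$ attaining $b(I,v)$, and an increasing path from $u$ to $w$ with at most $k$ edges. Consider its initial part, up to the first vertex after $v$, and its final part, from the last vertex not after $v$. They share exactly one edge. Hence
\[
a(I,v+1)+b(I,v)\le k+1.
\]
The first statement follows, since $a(I,v)\le a(I,v+1)$; it is trivial for $v=\max I$. For the second, take the largest $v$ with $a(I,v)\le\alpha$. Either $v=\max I$ and $b(I,v)=0$, or the displayed inequality gives $b(I,v)\le\beta$.
\end{proof}

\subsubsection{Search trees}

A \emph{search tree} is a rooted tree of intervals with root $[n]$, whose leaves are the empty intervals. Each nonempty node $I$ has $r\ge1$ \emph{pivots} in $I$. Its children are the $r+1$ possibly empty intervals left when the pivots are deleted. Every vertex is a pivot exactly once, so there are $n+1$ leaves. Each nonempty node is declared either \emph{ordinary} or \emph{special}, and ordinary nodes have a single pivot.

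When we pass from $I$ to a nonempty child $J$, the part of $I$ before $J$ becomes a \emph{left flank}, and the part after $J$ becomes a \emph{right flank}. Empty parts are discarded. The flanks of $J$ are all those created between the root and $J$. They partition $[n]\setminus J$ into intervals.

For an ordinary node $I$ with pivot $v$, let $a(I)=a(I,v)$ and $b(I)=b(I,v)$. Let $c(I)$ be the number of right flanks of $I$ that are adjacent to $I$, and let $d(I)$ be the number of such left flanks. Put
\[
X(I)=\binom{a(I)+c(I)}{a(I)},\qquad Y(I)=\binom{b(I)+d(I)}{b(I)}.
\]
A root-to-leaf path \emph{turns left} at an ordinary node if it continues to the left child, and \emph{turns right} otherwise.

\begin{lemma}\label{lem:turns}
For all integers $a,c\ge0$, a root-to-leaf path turns left at no more than $\binom{a+c}{a}$ nodes $I$ with $a(I)\le a$ and $c(I)\le c$. The symmetric statement holds for right turns, with $b(I)$ and $d(I)$.
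\end{lemma}
\begin{proof}
Let $I_0$ be the last nonempty node on the path, and let $p$ be a pivot of $I_0$. Put $A_0=I_0\cap[p,n]$, and let $A_1,\dots,A_r$ be the right flanks of $I_0$ from left to right. These sets partition $[p,n]$. Put $D(i)=\hop(p,A_i)$.

For each $i\ge1$, fix an increasing path from $p$ to $A_i$ with $D(i)$ edges. Its penultimate vertex lies in some $A_{i'}$ with $i'<i$. Call $i'$ the \emph{parent} of $i$, and note that $D(i')<D(i)$. Let $F_j$ be the set of indices $i>j$ whose parent is at most $j$. Let $z_j$ be the vector of length $a$ whose $q$th entry counts the indices $i\in F_j$ with $D(i)=q$.

For $j\ge1$, the set $F_j$ arises from $F_{j-1}$ by deleting $j$ and adding its children. The children have larger values of $D$. So $z_j$ is lexicographically smaller than $z_{j-1}$ if $D(j)\le a$, and equals $z_{j-1}$ otherwise. Thus the vectors $z_j$ with $D(j)\le a$ are all distinct. At most $\binom{a+c}{a}$ of them have sum at most $c$.

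Suppose the path turns left at a node $I$ with pivot $v$. Then $I_{\ge v}=A_j$ for some $j$, and distinct turns give distinct $j$. We have $D(j)\le a(I)$, because either $p\in I_{<v}$ or $j=0$. The right flanks of $I$ are $A_{j+1},\dots,A_r$, and $A_0\cup\dots\cup A_j\subseteq I$. Hence every $A_i$ with $i\in F_j$ is adjacent to $I$, and $|F_j|\le c(I)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that every ordinary node has $a(I)+b(I)\le\bar k$ and $c(I)+d(I)\le\bar t$. Suppose also that every root-to-leaf path contains at most $g$ special nodes, each with at most $\Delta$ children. Put $\bar Z=Z(\bar k,\bar t)$, $\bar W=W(\bar k,\bar t)$ and $m=\min(\bar k,\bar t)+1$. Then:
\begin{enumerate}[label=(\roman*)]
\item for every $z>0$, a root-to-leaf path has at most $mz$ left turns with $X(I)\le z$, and at most $mz$ right turns with $Y(I)\le z$;
\item $\ln(n+1)\le g\ln\Delta+2m\cdot\min\big\{\pi\sqrt{\bar W},\ \bar Z\ln(2\bar W+1)\big\}$.
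\end{enumerate}
\end{lemma}
\begin{proof}
(i) Group the left turns with $X(I)\le z$ by the value of $a(I)$ if $\bar k\le\bar t$, and by the value of $c(I)$ otherwise. There are at most $m$ groups. In each group, apply Lemma~\ref{lem:turns} with the largest value that the other parameter takes. This bounds the size of the group by $z$. Right turns are symmetric.

(ii) Walk down from the root at random. At a special node, choose a child uniformly. At an ordinary node, turn left with probability $X(I)/(X(I)+Y(I))$. Define the cost of a step as minus the natural logarithm of its probability.

By Claim~\ref{clm:basic}(a), a left turn costs $\ln(1+Y(I)/X(I))\le\ln(1+\bar W/X(I)^2)$. By (i), the $i$th smallest value of $X(I)$ among the left turns of a path is at least $i/m$. So these turns cost at most
\[
\sum_{i\ge1}\ln\Big(1+\frac{m^2\bar W}{i^2}\Big)\le\int_0^\infty\ln\Big(1+\frac{m^2\bar W}{z^2}\Big)\,dz=\pi m\sqrt{\bar W}.
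\]
The same holds for right turns. Each of the $n+1$ leaves is thus reached with probability at least $\Delta^{-g}e^{-2\pi m\sqrt{\bar W}}$. This proves the first bound.

For the second, note that $\min\{X(I),Y(I)\}\le\bar Z$ at every ordinary node. Call the left turn at $I$ \emph{rare} if $X(I)\le Y(I)$, and call the right turn rare otherwise. By (i), a path has at most $2m\bar Z$ rare turns. By Lemma~\ref{lem:turns}, it has at most $2\bar W$ turns in all. A leaf is determined by the choices at special nodes and by the positions of the rare turns among all turns. Hence $n+1\le\Delta^g(2\bar W+1)^{2m\bar Z}$.
\end{proof}

It remains to build search trees with $(\bar k,\bar t)$ close to $(k,t)$. By Claim~\ref{clm:basic}(d), we can afford some slack in the larger parameter. The smaller one must be kept exactly, so we use a different tree in each of the two cases.

\subsubsection{Treewidth at most the hop-diameter}

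\begin{lemma}\label{lem:treeA}
There is a search tree without special nodes in which every nonempty node is adjacent to at most $t$ of its flanks.
\end{lemma}
\begin{proof}
Let $\mathcal S(I)$ be the set of flanks of $I$ that are adjacent to $I$. We maintain connected sets $\hat A\supseteq A$, one for each $A\in\mathcal S(I)$, which are pairwise disjoint, pairwise adjacent, and disjoint from $I$. Together with $I$ they form a clique minor, so $|\mathcal S(I)|\le t$. At the root there are no flanks.

As the pivot of $I$, choose the smallest $v\in I$ such that $I_{\le v}$ is adjacent to every member of $\mathcal S(I)$. An old flank adjacent to a child of $I$ belongs to $\mathcal S(I)$, and it keeps its set $\hat A$. We only need a set for the new flank of each nonempty child.

The new flank of the right child is $I_{\le v}$. It is adjacent to all of $\mathcal S(I)$, so it serves as its own set.

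The new flank of the left child is $I_{\ge v}$. By the minimality of $v$, some $A\in\mathcal S(I)$ is adjacent to $v$ but not to $I_{<v}$. The left child does not need $\hat A$, so we give the new flank the set $I_{\ge v}\cup\hat A$. This set is connected, and it is adjacent to all the other sets because $\hat A$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB} for $t\le k$]
By Observation~\ref{obs:cut} and Lemma~\ref{lem:treeA}, we may apply Lemma~\ref{lem:count} with $(\bar k,\bar t)=(k+1,t)$ and $g=0$. By Claim~\ref{clm:basic}(d), we have $\bar Z=O(Z)$ and $\bar W=O(W)$. If $t$ is even, the first bound and Claim~\ref{clm:basic}(c) give $\log n=O(t^{3/2}Z)$. If $t$ is odd, the second bound and $\bar W\le(k+2)^t$ give $\log n=O(t^2Z\log k)$.
\end{proof}

\subsubsection{Treewidth larger than the hop-diameter}

Here we choose ordinary pivots by Observation~\ref{obs:cut}, which keeps $k$ exactly. Occasional special nodes keep the number of adjacent flanks under control.

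\begin{lemma}\label{lem:refine}
Suppose that a node $I$ is adjacent to at most $\bar t$ of its flanks, where $\bar t\ge2$. Then we can choose at most $\binom{\bar t}{2}$ pivots in $I$ so that every child is adjacent to at most $t+2$ of its flanks.
\end{lemma}
\begin{proof}
Scan $I$ from left to right. Make the current vertex a pivot whenever the interval that starts after the previous pivot (or at $\min I$) and ends at this vertex is adjacent to at least $t+1$ flanks of $I$. If this never happens, use one arbitrary pivot. Each child is adjacent to at most $t$ old flanks and to at most two new ones.

Let $J_1,\dots,J_r$ be the disjoint intervals that triggered pivots. Contract each flank and each $J_i$ to a single vertex, and process the $J_i$ in turn. The flanks adjacent to $J_i$ cannot be pairwise adjacent in the current graph, since with $J_i$ they would contain a $K_{t+2}$. Pick two nonadjacent ones and contract $J_i$ into one of them. Each step creates a new edge among the at most $\bar t$ flanks adjacent to $I$. Hence $r\le\binom{\bar t}{2}$.
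\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB} for $k<t$]
Put $\ell=\ceil{t/k}$, $\bar k=k$ and $\bar t=t+\ell+2$. By Claim~\ref{clm:basic}(d), we have $\bar Z=O(Z)$ and $\bar W=O(W)$. Along each branch, let $\ell$ ordinary nodes alternate with one special node, starting with ordinary nodes. At special nodes use Lemma~\ref{lem:refine}, so that we may take $\Delta=\bar t^{\,2}$. An ordinary step creates one flank. By induction, every node is adjacent to at most $\bar t$ of its flanks.

At an ordinary node $I$, the numbers $c=c(I)$ and $d=d(I)$ do not depend on its pivot. Choose $\alpha+\beta=k$ to minimize $\max\{\binom{\alpha+c}{\alpha},\binom{\beta+d}{\beta}\}$, and take the pivot given by Observation~\ref{obs:cut}. We claim that $X(I),Y(I)\le U$, where
\[
U=(\bar t+1)\bar Z\quad\text{for odd $k$},\qquad U=\min\{\bar t+1,2^k\}\,\bar Z\quad\text{for even $k$}.
\]
Indeed, consider the largest $\alpha\le k$ with $\binom{\alpha+c}{\alpha}\le\bar Z$. Either $\beta=0$, or the definition of $\bar Z$ gives $\binom{\beta-1+d}{d}\le\bar Z$. In both cases $\binom{\beta+d}{d}\le(\bar t+1)\bar Z$. If $k=2s$, we may also take $\alpha=\beta=s$. By \eqref{eq:scale}, both coefficients are then at most
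\[
\binom{s+\bar t}{s}\le3^s\binom{s+\floor{\bar t/2}}{s}\le2^k\bar Z.
\]
This proves the claim.

The argument for Lemma~\ref{lem:count}(i) does not involve $g$. It shows that a root-to-leaf path has at most $2(k+1)U$ ordinary nodes, and hence at most $g=2(k+1)U/\ell$ special nodes. Therefore
\[
g\ln\Delta=O\big(k^2U\log t\,/\,t\big).
\]
For odd $k$ this is $O(k^2Z\log t)$. For even $k$ it is $O(k^3Z)$, because $\min\{t,2^k\}\log t/t\le k$. As in the previous case, the other term in Lemma~\ref{lem:count}(ii) is $O(k^2Z\log t)$ for odd $k$ and $O(k^{3/2}Z)$ for even $k$.
\end{proof}

\subsection{Solving for the parameters}\label{sec:cor}

Let $\nu(x,y)$ denote any one of $\log N(x,y)$, $\log N(y,x)$, $\log N^*(x,y)$ and $\log N^*(y,x)$. Say that $y$ \emph{suffices} if $\nu(x,y)\ge\log n$. This property is monotone in $y$. We may assume that $n$ is large.

\begin{proof}[Proof of Corollary~\ref{cor:range}]
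We show that the least sufficient $y$ is $\Theta(f(n,x))$. We may restrict to $y\ge2$. Write $\mu=\min(x,y)$, $M=\max(x,y)$ and $s=\floor{\mu/2}$. Claim~\ref{clm:basic}(b) gives $(1+2M/(3\mu))^s\le Z\le(11M/\mu)^s$. Since $\mu^3=2^{O(s)}$, the two theorems yield
\begin{align}
\nu(x,y)&=\big(\Theta(M/\mu)\big)^s\cdot\begin{cases}1&\text{if $\mu$ is even,}\\ \log M&\text{if $\mu$ is odd,}\end{cases}\label{eq:e1}\\
\log\nu(x,y)&=\Theta\big(\mu\log(2M/\mu)\big)\pm O(1).\label{eq:e2}
\end{align}

\paragraph{Case 1: $x\le L$.} Put $y_0=f(n,x)\ge x$. For $y\ge x$, equation \eqref{eq:e1} reads $\nu=(\Theta(y/y_0))^s\log n$, with an extra factor $(\log y)/L$ if $x$ is odd. That factor is at least $1/x\ge3^{-s}$ for $y\ge y_0$, and is $O(1)$ for $y\le y_0$. So for a large constant $C$, every $y\ge Cy_0$ suffices, and no $y$ with $x\le y\le y_0/C$ does.

If some $y<x$ suffices, then so does $x$, and hence $y_0\le Cx\le CL$. In this case \eqref{eq:e2} gives $L=O(y\log(2L/y))$. This forces $y=\Omega(L)=\Omega(y_0)$.

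\paragraph{Case 2: $x>L$.} Put $r=\log(2x/L)\ge1$ and write $y=\gamma L/r$. Then $\log(2x/y)=r+\log(r/\gamma)$. If $\gamma\le1$, then $y\log(2x/y)\le\gamma L(2+\log(1/\gamma))$. By \eqref{eq:e2}, a sufficient $y$ must therefore have $\gamma=\Omega(1)$.

If $\gamma\ge1$ and $y\le x$, then $\log(2x/y)\ge\max\{1,r-\log\gamma\}\ge r/(1+\log\gamma)$. So $y\log(2x/y)\ge\gamma L/(1+\log\gamma)$. For a large constant $\gamma_0$, it follows that $y=\max\{2,\ceil{\gamma_0L/r}\}$ suffices, provided that $\gamma_0L/r\le x$. Otherwise $x=O(L)$ and $r=O(1)$. Then by \eqref{eq:e2} a large constant multiple of $x$ suffices, and this is $O(L/r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
If $k=1$ or $t=1$, then the path requires $kt\ge n-1$. Let $k,t\ge2$. The binary entropy of $p$ is at most $2\sqrt{p(1-p)}$, so $\log W\le2\sqrt{kt}$. Theorem~\ref{thm:LB} and $Z\le\sqrt W$ give $L\le\sqrt{kt}+O(\log(kt))$. Hence $kt\ge L^2-O(L\log L)$. Conversely, for even $k=t$ we have $Z\ge2^k/(k+1)$. By Theorem~\ref{thm:UB}, some $k=t=L+O(\log L)$ suffices.

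For the two remaining statements, Corollary~\ref{cor:range} lets us assume $y=\Theta(f(n,x))$. Then $y/x\to\infty$. Put $s=\floor{x/2}$. For even $x$, Claim~\ref{clm:basic} gives $\nu=x^{\pm O(1)}\binom{s+\floor{y/2}}{s}$. For odd $x$, we have $\log y=\Theta(L/x)$ and so $y\ge x^{4x}$. Claim~\ref{clm:odd} then gives $\nu=x^{\pm O(1)}L\binom{s+y}{s}$.

When $s\to\infty$ and $z/s\to\infty$, we have $\binom{s+z}{s}^{1/s}=(1+o(1))ez/s$ and $x^{O(1/s)}\to1$. Thus $\nu^{1/s}=(1+o(1))ey/x$ for even $x$, and $(\nu/L)^{1/s}=(1+o(1))2ey/x$ for odd $x$. Comparing $\nu$ with $\log n$ gives the stated values.
\end{proof}

\section{Long induced paths}

\IND*

\begin{proof}
Number the vertices of the given path in order, and let $H$ be the graph they induce. Then $H$ is a $K_{t+2}$-minor-free shortcutting of $[n]$. By Corollary~\ref{cor:range}, some $u<w$ have $\hop(u,w)=\Omega(f(n,t))$. An increasing path from $u$ to $w$ with the fewest edges is induced, since a chord would shorten it. Planar graphs have no $K_5$ minor, so for them we take $t=3$. The resulting bound matches the planar examples of \cite{ELM17}.

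For tightness we use a substitution in the manner of \cite{ELM17}. We define graphs $G_{j,t}$, each with a fixed Hamiltonian path. Let $G_{j,0}=K_1$, let $G_{j,1}$ be the path with $2j+1$ edges, and let $G_{0,t}=K_2$ for $t\ge2$. For $j\ge1$ and $t\ge2$, start from $G_{j-1,t}$. For each edge $xy$ of its Hamiltonian path, add a copy of $G_{j,t-2}$ joined completely to $x$ and $y$, and reroute the Hamiltonian path through the copy. Adding $x$ and $y$ to all bags of the copy shows that $G_{j,t}$ has treewidth at most $t$.

We claim that every induced path of $G_{j,t}$ has at most $2j+1$ edges. For a path inside one copy, this holds by induction. Consider any other induced path with at least three edges that meets the copy on $xy$. It contains exactly one of $x$ and $y$. Hence it contains exactly one vertex of the copy, and that vertex is an end of the path. So all its inner vertices lie in $G_{j-1,t}$, and the claim follows by induction.

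For $t\ge1$, let $\eta(j,t)=\log(|V(G_{j,t})|-1)$. Then $\eta(j,1)=\log(2j+1)$ and $\eta(j,2)=j$. For $t\ge3$, we have $\eta(j,t)\ge\eta(j-1,t)+\eta(j,t-2)$. So for fixed $t$, the value $\eta(j,t)$ is $\Omega(j^{t/2})$ if $t$ is even and $\Omega(j^{(t-1)/2}\log j)$ if $t$ is odd. The least $j$ with $|V(G_{j,t})|\ge n$ is therefore $O(f(n,t))$, with a constant that depends on $t$.
\end{proof}

\begin{thebibliography}{LMST26}
\bibitem[And86]{And86} T. Andreae. On a pursuit game played on graphs for which a minor is excluded. \emph{J. Combin. Theory Ser. B}, 41, 1986.
\bibitem[AS87]{AS87} N. Alon and B. Schieber. Optimal preprocessing for answering on-line product queries. Technical report, Tel Aviv University, 1987.
\bibitem[AST90]{AST90} N. Alon, P. Seymour, and R. Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 3, 1990.
\bibitem[BS80]{BS80} J. L. Bentley and J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1, 1980.
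\bibitem[BTS94]{BTS94} H. L. Bodlaender, G. Tel, and N. Santoro. Trade-offs in non-reversing diameter. \emph{Nordic J. Comput.}, 1, 1994.
\bibitem[Cha87]{Cha87} B. Chazelle. Computing on a free tree via complexity-preserving mappings. \emph{Algorithmica}, 2, 1987.
\bibitem[DER24a]{DER24a} J. Duron, L. Esperet, and J.-F. Raymond. Long induced paths in sparse graphs and graphs with forbidden patterns. arXiv:2411.08685.
\bibitem[DER24b]{DER24b} J. Duron, L. Esperet, and J.-F. Raymond. Long induced paths and forbidden patterns: Polylogarithmic bounds. arXiv:2412.14863.
\bibitem[ELM17]{ELM17} L. Esperet, L. Lemoine, and F. Maffray. Long induced paths in graphs. \emph{European J. Combin.}, 62, 2017. arXiv:1602.06836.
\bibitem[FL22]{FL22} A. Filtser and H. Le. Low treewidth embeddings of planar and minor-free metrics. In \emph{FOCS}, 2022. arXiv:2203.15627.
\bibitem[Gri92]{Gri92} A. Griewank. Achieving logarithmic growth of temporal and spatial complexity in reverse automatic differentiation. \emph{Optim. Methods Softw.}, 1, 1992.
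\bibitem[HR23]{HR23} C. Hilaire and J.-F. Raymond. Long induced paths in minor-closed graph classes and beyond. \emph{Electron. J. Combin.}, 30, 2023. arXiv:2201.03880.
\bibitem[LMST26]{LMST26} H. Le, L. Milenkovi\'c, S. Solomon, and C. Than. Tree-like shortcuttings of trees. In \emph{SoCG}, LIPIcs 367, Article 70, 2026. arXiv:2510.14918.
\bibitem[Yao82]{Yao82} A. C. Yao. Space-time tradeoff for answering range queries. In \emph{STOC}, 1982.
\end{thebibliography}

\end{document}
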